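\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\GEN}[1]{\langle #1\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\sgn}{sgn}

\title[Gruenberg-Kegel graphs of rational and cut groups]{The Gruenberg-Kegel graphs of finite rational groups\\ and of finite solvable cut groups}
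\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Debón, García-Lucas and del Río finished the classification of the Gruenberg-Kegel graphs of finite solvable rational groups. We remove the solvability hypothesis and determine the Gruenberg-Kegel graphs of all finite rational groups. We also determine those of all finite solvable cut groups, by excluding the last two candidates. This settles a question of Bächle, Kiefer, Maheshwary and del Río.
\end{abstract}

\maketitle

All groups below are finite. A group $G$ is \emph{rational} if each $g\in G$ is conjugate to every generator of $\GEN g$ or, equivalently, if all its characters are rational-valued. It is \emph{cut} if, for each $g\in G$, every generator of $\GEN g$ is conjugate to $g$ or to $g^{-1}$. Equivalently, the only Galois conjugates of any $\chi\in\Irr(G)$ are $\chi$ and $\bar\chi$. Both properties pass to quotients.

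The \emph{Gruenberg-Kegel graph}, or \emph{GK-graph}, $\Gamma(G)$ has as vertex set the set $\pi(G)$ of prime divisors of $|G|$. Distinct vertices $p$ and $q$ are adjacent, written $p\sim q$, when $pq$ is the order of an element of $G$. A vertex is \emph{universal} if it is adjacent to all the others.

Gow \cite{Gow} showed that a solvable rational group is a $\{2,3,5\}$-group. Bächle, Kiefer, Maheshwary and del Río \cite{BKMdR} classified the GK-graphs of solvable rational groups up to one undecided graph, and those of solvable cut groups up to four undecided graphs, which form their Question~E. Debón, García-Lucas and del Río excluded the undecided graph for rational groups in \cite{DGR24}, so that non-trivial solvable rational groups have exactly six GK-graphs. In \cite{DGR26} they excluded two of the four graphs for cut groups, leaving open the two with five edges. Wider classes of solvable groups are considered in \cite{CDPRV,JM}.

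We extend the main theorem of \cite{DGR24} in two directions. First we drop solvability. Let $\MM$ be the rational Frobenius group $C_5^2\rtimes Q_8$. For a prime $p\ge5$, let $N_p$ be the sum-zero submodule of the permutation module $\F_3^p$ of $S_p$, and put $T_p=N_p\rtimes(S_p\times C_2)$, with $C_2$ acting as $\pm1$. Let $\PSL_3(4).2_1$ be the extension of $\PSL_3(4)$ by its graph-field automorphism.

\begin{maintheorem}\label{A}
A graph is the GK-graph of a non-trivial finite rational group if and only if it is the GK-graph of one of the following rational groups:
\begin{enumerate}
\item $S_n\times S_m$, with $n\ge2$ and $n\ge m\ge1$;
\item $S_n\times\MM$, with $n\ge1$;
\item $T_p$ or $T_p\times\MM$, where $p\ge13$ and both $p$ and $p-2$ are prime;
\item $\PSL_3(4).2_1$.
\end{enumerate}
\end{maintheorem}

These graphs are explicit. The vertices of $\Gamma(S_n)$ are the primes up to $n$, and $p\sim q$ if and only if $p+q\le n$. The factor $S_m$ makes the primes up to $m$ universal, and for $n\ge 5$ the factor $\MM$ makes $2$ and $5$ universal. In (3), $\Gamma(T_p)$ is $\Gamma(S_p)$ with the additional edges $\{2,p\}$ and $\{3,p-2\}$. The graph in (4) has vertices $2,3,5,7$ and the single edge $\{2,3\}$.

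Secondly, we keep solvability and replace rational by cut. This answers \cite[Question~E]{BKMdR} completely: none of its four graphs occurs.

\begin{maintheorem}\label{B}
The non-trivial finite solvable cut groups have exactly eighteen GK-graphs. They are the fifteen graphs with at most three vertices in \cite[Theorem~A]{BKMdR} and the following three graphs on $\{2,3,5,7\}$: the cycle $2-3-5-7-2$, this cycle with the additional edge $\{2,5\}$, and the complete graph.
\end{maintheorem}

\begin{maincorollary}
A finite solvable cut group of order divisible by $35$ has elements of orders $6$, $14$, $15$ and $35$.
\end{maincorollary}

Modules are right modules and are written additively. We write $\overline V$ for the extension of a module $V$ to an algebraically closed field. An element $y$ is \emph{fixed-point-free} on $V$ if $C_V(y)=0$, and $g$ \emph{doubles} $v\in V$ if $vg=2v$. The field of values of a character $\theta$ is $\Q(\theta)$, and $\zeta_d$ is a primitive $d$-th root of unity. We use coprime action and the character theory in \cite{Isa} freely.

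Theorem~\ref{A} rests on the next two results and on some character tables. Part (2) of the first is a recent preprint, which sharpens Thompson's bound $11$ \cite{Tho}. Without it, our proof gives Theorem~\ref{A} for rational groups with no composition factor of order $7$ or $11$. Theorem~\ref{B} uses none of this material.

\begin{proposition}\label{factors}
Let $G$ be a rational group.
\begin{enumerate}
\item \textup{(Feit and Seitz \cite{FS})} Each non-abelian composition factor of $G$ is alternating or one of $\mathrm{PSp}_4(3)$, $\Sp_6(2)$, $\mathrm O_8^+(2)$, $\PSL_3(4)$, $\PSU_4(3)$. Of these simple groups, only $\Sp_6(2)$ and $\mathrm O_8^+(2)$ are rational.
\item \textup{(Guo, Liu and Xiong \cite[Theorem~1.1]{GLX})} Each abelian composition factor of $G$ has order $2$, $3$ or $5$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Fawcett, O'Brien and Saxl {\cite[Theorem~1.1]{FOS}}]\label{regular}
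Let $n\ge7$ and let $D$ be a faithful irreducible $\F_5S_n$-module such that neither $D$ nor $D\otimes\sgn$ is the fully deleted permutation module. Then $S_n\times\F_5^\times$ has a regular orbit on $D$.
\end{proposition}

The following facts can be read from \cite{Atlas,BAtlas}. Here $S$ is a simple group from Proposition~\ref{factors}(1).
\begin{enumerate}[(T1)]
\item $\Out(S)$ is a $\{2,3\}$-group. The set $\pi(S)$ consists of all primes up to some bound, which is $5$ or $7$ if $S$ is not alternating. The group $S$ has an element of order $6$ unless it is $A_5$, $A_6$ or $\PSL_3(4)$. If $7\in\pi(S)$, then $S$ has an element of order $15$ unless it is $A_7$, $\PSL_3(4)$ or $\PSU_4(3)$.
\item In these last three groups, the Sylow $3$-subgroups are not cyclic, and the Sylow $7$-subgroups are self-centralizing with normalizer of order $21$. The Sylow $5$-normalizers have orders $20$, $10$, $20$ and the outer automorphism groups are $C_2$, $C_2\times S_3$, $D_8$, respectively. The group $\PGL_3(4)$ has an element of order $15$, and $\PSL_3(4)<\PSU_4(3)$. The largest covering group of $\PSU_4(3)$ whose center is a $2$-group is $\SU_4(3)$. The graph-field automorphism of $\PSL_3(4)$ is central in the outer automorphism group and inverts the Sylow $2$-subgroup of the Schur multiplier.
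\item Let $y\in S$ have order $5$ and let $M$ be a non-trivial irreducible $\F_2S$-module. If $S=\PSL_3(4)$, then $C_M(y)\ne0$ and $\dim[M,y]>4$. If $S=A_7$, $M$ is self-dual and $\dim [M,y]\le4$, then $M$ is the even weight submodule of $\F_2^7$.
\item The irreducible $3$-modular characters of $A_7$ have degrees $1,6,10,10,13,15$. Those of $A_{11}$, apart from one of degree $1$ and one of degree $10$, have degree at least $34$ and absolute value less than $2$ on the $11$-cycles.
\item $\PSL_3(4).2_1$ is rational, and its element orders are $1,2,\dots,8$.
\end{enumerate}

Two lemmas are common to both proofs.

\begin{lemma}\label{commute}
Let $g,h\in G$ be commuting elements of coprime orders, and let $k$ be prime to $|g|$. Suppose that $G$ is rational, or that $G$ is cut and $k$ is a square modulo $|g|$. Then $g$ is conjugate to $g^k$ in $C_G(h)$. In particular, if $G$ is rational, then every odd non-isolated vertex of $\Gamma(G)$ is adjacent to $2$.
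\end{lemma}

\begin{proof}
The group induced by $N_G(\GEN{gh})$ on $\GEN{gh}$ is $\Aut(\GEN{gh})$ in the first case. In the second it has index at most $2$, so it contains all squares. Hence $gh$ is conjugate to $g^kh$. If $|g|$ and $|h|$ are odd primes, an element of $C_G(h)$ inverting $g$ has even order, which gives the last assertion.
\end{proof}

The second is the classical Hall--Higman--Shult argument, in the form that we need.

\begin{lemma}\label{HH}
Let $V$ be a faithful module for a group $H$ over an algebraically closed field of characteristic $\ell\ge0$. Let $y\in H$ have odd prime order $p\neq\ell$ and be fixed-point-free on $V$. Let $Q$ be a $y$-invariant subgroup of $H$ whose order is divisible by neither $p$ nor $\ell$, and put $E=[Q,y]$.
\begin{enumerate}
\item $y$ stabilizes each homogeneous component of $V_Q$. If $Q$ is abelian, then $E=1$.
\item Suppose that $Q$ is a $q$-group and $E\ne1$. Then $q=2$ and $p=2^k+1$ for some $k$. On each irreducible constituent of $V_{E\GEN y}$, the group $E$ acts either trivially, or irreducibly as an extraspecial group $\tilde E$ of order $2^{1+2k}$ with $C_{\tilde E}(y)=Z(\tilde E)$.
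\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $v\neq0$ lies in a component moved by $y$, then $\sum_i vy^i$ is a non-zero fixed vector. If $Q$ is abelian, it acts by scalars on each component, so it commutes with $y$.

(2) Let $W$ be a constituent on which $E$ induces $\tilde E\ne1$. Then $\tilde E=[\tilde E,y]$ and, by (1), $y$ centralizes all characteristic abelian subgroups of $\tilde E$. By \cite[(24.7)]{Asc}, $\tilde E$ is special with center $C_{\tilde E}(y)$. This center acts by scalars, so $\tilde E$ is extraspecial, say of order $q^{1+2k}$, and $W_{\tilde E}$ is irreducible of dimension $q^k$. By \cite[V.17.13]{Hup}, the character of $W_{\GEN y}$ is $a\rho\pm\mu$, with $\rho$ regular and $\mu$ linear. It has no trivial constituent and has degree greater than $1$, so it is $\rho-1$. Thus $q^k=p-1$.
\end{proof}

\medskip
\noindent\underline{We begin with the proof of Theorem~\ref{A}.}
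Among the listed groups, only the rationality of $T_p$ needs an argument. This group is a quotient of $\F_3^p\rtimes(S_p\times C_2)$. The irreducible characters of the latter are induced from products $\lambda\psi$, where $\lambda\in\Irr(\F_3^p)$ and $\psi$ is an irreducible character of the stabilizer of $\lambda$ in $S_p\times C_2$. That stabilizer has the form $S_a\times S_b\times S_c$ or $S_a\times(S_b\wr C_2)$, so $\psi$ is rational. The Galois conjugates $\lambda^{\pm1}\psi$ are conjugate under $C_2$, so the induced character is rational.

Conversely, let $G\ne1$ be rational. If $G$ is solvable, then by \cite{DGR24} it has the GK-graph of $S_2$, $S_3$, $S_3\times S_2$, $\MM$, $S_2\times\MM$ or $S_3\times\MM$.

\begin{lemma}\label{two}
If $G$ has at least two non-abelian composition factors, counted with multiplicity, then $\Gamma(G)=\Gamma(S_n\times S_m)$ for some $n\ge m\ge5$.
\end{lemma}

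\begin{proof}
Let $S$ and $S^*$ be two such factors, and let $p\in\pi(S)$ and $q\in\pi(S^*)$ be distinct. We show that $p\sim q$ by induction on $|G|$. Let $N$ be a minimal normal subgroup. We are done if both factors occur in $G/N$ or both occur in $N$. By symmetry, we may assume that $N=(S^*)^k$ and that $S$ occurs in $G/N$. If $k=1$, then $G/NC_G(N)$ is solvable, so $p$ divides $|C_G(N)|$. If $k>1$ and $p\in\pi(S^*)$, then $N$ has an element of order $pq$. If $p\notin\pi(S^*)$, then $p\nmid|\Aut(S^*)|$ by (T1). An element of order $p$ then either centralizes a simple factor of $N$, or permutes $p$ of them cyclically and centralizes a diagonal copy of $S^*$. In all cases $p\sim q$.

Now choose $S$ with $\pi(S)$ largest, and $S^*$ with $\pi(S^*)$ largest among the remaining factors. Let $m=\max\pi(S^*)$. Then $\pi(G)=\pi(S)$, and the primes up to $m$ are universal. The larger primes divide the order of no composition factor other than $S$, so two of them are adjacent in $\Gamma(G)$ exactly when they are adjacent in $\Gamma(S)$. This proves the lemma if $S=A_n$. Otherwise $\Gamma(G)$ is complete and we take $n=\max\pi(S)$.
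\end{proof}

From now on $G$ has exactly one non-abelian composition factor $S$. Its solvable radical $R$ is a $\{2,3,5\}$-group, $G/R$ is almost simple with socle $S$, and $\pi(G)=\pi(S)$. If $S=A_n$ with $n\ge7$, then $G/R\cong S_n$. We shall repeatedly be in the following situation:
\begin{equation}\tag{$*$}
\ell\in\{3,5\},\quad p\in\pi(S)\setminus\pi(R),\quad p\ge5,\quad p\not\sim\ell,\quad V\text{ is an $\ell$-chief factor of $G$ below $R$}.
\end{equation}
Then the elements of order $p$ are fixed-point-free on $V$, so $C_G(V)\le R$. We put
$$H=G/C_G(V),\qquad K=R/C_G(V),$$
and let $L$ be the last term of the derived series of $H$. Thus $L/(L\cap K)\cong S$. We fix $y\in L$ of order $p$, and note that its $L$-conjugates generate $L$. By rationality, every $v\in V$ is doubled by an element of $H$. By Lemma~\ref{commute}, every element of $C_H(v)$ of prime order at least $7$ is conjugate in $C_H(v)$ to all its non-trivial powers.

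\begin{lemma}\label{quasisimple}
In situation $(*)$, if $p\ge7$ then $[K,L]=1$.
\end{lemma}

\begin{proof}
As $y$ acts coprimely on the solvable group $K$, it suffices to show that $y$ centralizes the Fitting subgroup of $K$. Since $O_\ell(H)=1$, Lemma~\ref{HH} reduces this to showing that $E=[O_2(H),y]$ is trivial. Suppose it is not. By Lemma~\ref{HH}, $p=2^k+1$ and $E'$ is central in $E\GEN y$. Choose a constituent of $\overline V_{E\GEN y}$ on which $E$ acts non-trivially, and let $\lambda$ be the linear character by which $E'$ acts on it. Put $E_0=\{e\in E:[e,E]\le\ker\lambda\}$. Then $E/E_0$ is an $\F_2$-space of dimension $2k$ on which $y$ acts non-trivially.

Let $N=N_H(\GEN y)$ and $C=C_H(y)$. By Lemma~\ref{commute}, $N=C_N(c)C$ for all $c\in E'$. So $N$ and $C$ have the same orbits on $E'$ and hence, by Brauer's permutation lemma, on $\Irr(E')$. Therefore the stabilizer $N_\lambda$ induces all automorphisms of $\GEN y$. It acts on $E/E_0$, so all primitive $p$-th roots of unity are eigenvalues of $y$ there. Thus $2k\ge p-1=2^k$, which forces $p\le5$.
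\end{proof}

\begin{lemma}\label{spin}
In situation $(*)$, suppose that $[K,L]=1$ and $S=A_n$, where either $n\ge11$, or $n=7$ and $K$ is a $2$-group. Then every conjugacy class of $K$ is $H$-invariant, and $L\cong A_n$.
\end{lemma}

\begin{proof}
Here $H/K=S_n$, and $L$ is quasisimple with center $L\cap K$ of order at most $2$. The interval $(n/2,n]$ contains at least two primes (by \cite{Ram} for $n\geq 11$), and none of them divides $|K|$. Let $q$ be such a prime, let $j=n-q$, and let $u\in L$ be the lift of $(1,\dots,q)$ of order $q$. Let $\tau$ be a permutation of the last $j$ points whose centralizer in the symmetric group on those points is $\GEN\tau$.

Let $x\in H$ be any lift of $\tau$. Then $x$ is a $q'$-element commuting with $u$. By Lemma~\ref{commute}, some $g\in C_H(x)$ induces a generator of $\Aut(\GEN u)$. Multiplying $g$ by a power of $x$, we obtain
\begin{equation}\label{odd}
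\text{an element $g\in C_H(x)$ whose image in $S_n$ is a $(q-1)$-cycle $\sigma$ supported in }\{1,\dots,q\}.
\end{equation}

First choose $q$ with $j\ne2$. Take for $\tau$ a cycle of odd length $j$ or $j-1$, with $\tau=1$ if $j\le1$. Let $l\in L$ be its unique lift of odd order. Given $c\in K$, apply \eqref{odd} to $x=lc$. Then $g$ centralizes $l$, and hence $c$. As $\sigma$ is odd, $H=KL\GEN g=KC_H(c)$. This is the first assertion.

Now suppose that $Z(L)=\GEN z\ne1$. Choose $q$ with $j\ge2$, and take for $\tau$ a cycle of even length $j$ or $j-1$. For any lift $x$ of $\tau$, take $g$ as in \eqref{odd} and write $gx=lc$, where $l\in L$ lifts $\sigma\tau$ and $c\in K$. The element $x$ acts on $L$ as a lift of $\tau$ to a double cover of $S_n$ does. In such a cover, lifts of disjoint odd permutations anticommute, so $[l,x]=z$. Since $lc$ commutes with $x$, we get $x^c=xz$.

Take $\theta\in\Irr(K)$ with $z\notin\ker\theta$. By the first assertion, $\theta$ extends to $K\GEN x$. Every element of the coset $xK$ is conjugate to its product with $z$, so the extension vanishes on $xK$. This is impossible, since the matrices representing $xK$ span a full matrix algebra.
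\end{proof}

We now determine the neighbors of $5$ and of $3$ when $S$ is a large alternating group.

\begin{lemma}\label{five}
If $S=A_n$ with $n\ge11$ and $5$ divides $|R|$, then $5$ is universal.
\end{lemma}

\begin{proof}
Otherwise we are in situation $(*)$ with $\ell=5$ and $p\ge7$, and Lemmas~\ref{quasisimple} and~\ref{spin} apply. As $H$ is rational, its absolutely irreducible modules in characteristic $5$ are self-dual and defined over $\F_5$. An irreducible constituent of $\overline V_K$ is $H$-invariant, and $K$ embeds in $H/L$ with index $2$, so this constituent extends to $H/L$. By Clifford theory \cite[Corollary~8.20]{Nav}, $V=D\otimes U$, where $D$ and $U$ are absolutely irreducible $\F_5$-modules for $H/K=S_n$ and $H/L$, respectively. The module $D$ is faithful because $L$ acts non-trivially on $V$.

Both factors carry non-degenerate invariant forms. The one on $D$ is symmetric, and the one on $U$, say $b$, is symmetric or alternating. Since every vector is doubled, $V$ has no non-zero invariant quadratic form (an observation going back to Gow). So $b$ is alternating. The map
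$$f:V\to\Lambda^2D,\qquad \sum_i w_i\otimes u_i\mapsto\sum_{i,j}b(u_i,u_j)\,w_i\wedge w_j$$
is $H$-equivariant and satisfies $f(2v)=-f(v)$. If $b(u_1,u_2)=1$, then $f(w_1\otimes u_1+w_2\otimes u_2)=2w_1\wedge w_2$. Therefore every plane in $D$ is stabilized by an element of $S_n$ which has determinant $-1$ on it. In particular, every plane is stabilized by an involution.

Suppose that $D$ or $D\otimes\sgn$ is the fully deleted permutation module. Consider the plane spanned by the images of
$$w_1=(1,1,3,0,0,0,0,0,\dots,0)\quad\text{and}\quad w_2=(0,0,0,1,1,1,2,0,\dots,0).$$
If $5\mid n$, then $n\ge15$, so distinct vectors with at most seven non-zero entries remain distinct modulo constant vectors. Hence, for every $n$, a permutation stabilizing the plane stabilizes $\GEN{w_1,w_2}$. Comparing entries, it fixes $w_1$ and $w_2$. So it acts on the plane as $\pm1$, with determinant $1$, a contradiction.

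By Proposition~\ref{regular}, we now have $|D|>4\cdot n!$, and some line $\GEN w$ has trivial stabilizer in $S_n$. Every plane containing $w$ is then $\GEN{w,wt}$ for some involution $t$. There are $(|D|/5-1)/4\ge n!/5$ such planes. But the proportion of solutions of $t^2=1$ in $S_n$ does not increase with $n$, and it is $76/720<1/5$ for $n=6$.
\end{proof}

For the prime $3$ we need to know when a long cycle can be fixed-point-free. For ordinary representations see \cite{YS}. The modular argument below is modeled on the classical cancellation argument for Young symmetrizers.

\begin{lemma}\label{cycle}
Let $p$ be a prime with $p=11$ or $p\ge17$, and let $n\in\{p,p+2\}$. Let $V\neq0$ be an $\F_3S_n$-module on which the $p$-cycles are fixed-point-free. Then $n=p$, and $V$ or $V\otimes\sgn$ has a non-zero vector which is negated by $(1,2)$ and fixed by all permutations of $\{3,\dots,n\}$.
\end{lemma}

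\begin{proof}
Let $m=(p-1)/2$. Say that $v\ne0$ has \emph{type} $(r,s)$ if there are $r+s$ disjoint transpositions, $r$ of which negate $v$ and $s$ of which fix $v$. If a type occurs, then by conjugation it occurs for any prescribed disjoint transpositions. If $(r,s)$ occurs and $r+s<m$, then $(r+1,s)$ or $(r,s+1)$ occurs. Tensoring with $\sgn$ interchanges $r$ and $s$. We make two observations.

(a) \emph{If $v$ has type $(r,s)$ with $s\ge2$, and $(r+1,s-2)$ does not occur, then $v$ is fixed by every transposition $t$ disjoint from the $r$ negating ones.} Otherwise $v(1-t)$ would have type $(r+1,s-2)$.

(b) Label $p$ of the points by $\mathbb Z/p\mathbb Z$, and let $y$ be the cycle $i\mapsto i+1$. \emph{If $v$ is a common eigenvector of a set $\mathcal T$ of disjoint transpositions, then there is $i\ne0$ such that no $t\in\mathcal T$ has $v$ and $vy^i$ as eigenvectors with opposite eigenvalues.} Otherwise, projecting $\sum_ivy^i=0$ onto the common eigenspace of $\mathcal T$ containing $v$ would give $v=0$. When applying this, note that if $v(a,b)=\pm v$, then $(a+i,b+i)$ acts on $vy^i$ with the same sign.

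We claim that $(2,2)$ does not occur. If $p=11$, then by (T4) every composition factor of $V_{S_{11}}$ is $N_{11}$ or $N_{11}\otimes\sgn$. No non-zero vector of $N_{11}$ is negated by two disjoint transpositions. As $2$-groups act completely reducibly, the claim follows in this case.

Let $p\ge17$, so that $m\ge8$. Suppose first that $(3,3)$ occurs. Up to tensoring with $\sgn$, some $(r,m-r)$ with $3\le r\le m/2$ occurs. Put $t_u=(2u,2u+1)$. We can choose $v\ne0$ which is
$$\text{negated by } t_0,\ t_1,\ (6,10),\qquad\text{and fixed by }(7,11)\text{ and by } t_u \text{ for all even $u$ with }2\le u\le m-1.$$
This uses $\lceil m/2\rceil\le m-r$ fixing transpositions. If $m$ is even, we require in addition that $t_{-1}$ negates $v$ when $r\ge4$, and that $t_{m-1}$ fixes $v$ when $r=3$. The latter is possible because $m/2+1\le m-3$. All the transpositions used are disjoint. Each of the translations by $\pm1$ and by $\pm2d$, with $1\le d\le m-1$, takes one of them to another of opposite sign. These are all the non-zero translations, contrary to (b). So $(3,3)$ does not occur.

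Suppose now that $(2,2)$ occurs. Then we may assume that $(2,m-2)$ occurs. By (a), some $v\ne0$ is negated by $(0,1)$ and $(3,7)$ and fixed by all transpositions disjoint from $X=\{0,1,3,7\}$. The twelve differences of distinct elements of $X$ are distinct modulo $p$, so $|X\cap(X+i)|\le1$ for $i\ne0$. Hence one of $(0,1)$ and $(3,7)$ is disjoint from $X+i$ and fixes $vy^i$. This contradicts (b), and the claim is proved.

Up to tensoring with $\sgn$, one of $(0,m)$ and $(1,m-1)$ therefore occurs. No non-zero vector is fixed by $S_n$, so in the first case $(1,m-2)$ occurs by (a), and then so does $(1,m-1)$ by the claim. Since $(2,m-3)$ does not occur, (a) yields the required vector. If $n=p+2$, it would be fixed by a $p$-cycle. So $n=p$.
\end{proof}

\begin{lemma}\label{three}
Suppose that $S=A_n$, where $n\ge13$ and both $n$ and $n-2$ are prime, and that $3$ divides $|R|$. Then $3\sim n-2$. If $n\ne13$, then also $2\sim n$.
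\end{lemma}

\begin{proof}
If $3\not\sim n-2$, we are in situation $(*)$ with $\ell=3$ and $p=n-2$. By Lemmas~\ref{quasisimple} and~\ref{spin}, $L\cong A_n$. The $S_n$-module induced from $V_L$ contradicts Lemma~\ref{cycle}.

Suppose that $n\ne13$ and $2\not\sim n$. Then $n$ is isolated by Lemma~\ref{commute}, and we are in situation $(*)$ with $\ell=3$ and $p=n$. Lemma~\ref{quasisimple} forces $K=1$, so $H=S_n$. Let $v$ be given by Lemma~\ref{cycle}.

Assume that $v$ was found in $V\otimes\sgn$. As a vector of $V$, it is fixed by $(1,2)$, and the permutations of $\{3,\dots,n\}$ act on it by their signs. So $c=(3,\dots,n)$ fixes $v$, whereas every permutation inducing a generator of $\Aut(\GEN c)$ negates $v$. This is impossible, as $c$ is conjugate in $C_H(v)$ to all its non-trivial powers.

So $v$ was found in $V$, and $V$ is a quotient of $\Lambda^2(\F_3^n)\cong N_n\oplus\Lambda^2N_n$. Both summands are irreducible \cite[Theorem~24.1]{Jam}, and an $n$-cycle has non-zero fixed vectors on the second. Thus $V\cong N_n$. But no permutation doubles $(1,1,1,0,\dots,0)$.
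\end{proof}

We can now prove Theorem~\ref{A} when $S=A_n$ with $n\ge11$. The graph $\Gamma(G)$ contains $\Gamma(S_n)$, in which $2,3,5$ are pairwise adjacent, and every further edge has an end in $\pi(R)\subseteq\{2,3,5\}$. Call a vertex \emph{unchanged} if it has the same neighbors in both graphs. The vertex $2$ has at most one non-neighbor in $\Gamma(S_n)$, so it is unchanged or universal. The same holds for $5$ by Lemma~\ref{five}. If $3$ or $5$ is universal, then so is $2$, by Lemma~\ref{commute}. Hence, if $3$ is unchanged or universal, $\Gamma(G)$ is the GK-graph of $S_n\times\MM$ or of $S_n\times S_m$ with $m\in\{1,2,3,5\}$.

Otherwise $3$ divides $|R|$ and both $n$ and $n-2$ are prime. By Lemma~\ref{three}, the only non-neighbor of $3$ is $n$. If $2$ is universal, then $\Gamma(G)$ is $\Gamma(T_n)$ or $\Gamma(T_n\times\MM)$. If not, then $n=13$ and the only new edge is $\{3,11\}$, so $\Gamma(G)=\Gamma(S_{14})$.

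\medskip
\noindent\underline{It remains to treat the case $\pi(G)\subseteq\{2,3,5,7\}$.}
Here the main difficulty is that Lemma~\ref{quasisimple} does not cover $p=5$.

\begin{lemma}\label{fifteen}
If $7\in\pi(G)$ and $3\not\sim5$, then $S$ is $A_7$, $\PSL_3(4)$ or $\PSU_4(3)$, and $|G|/|S|$ is a power of $2$.
\end{lemma}

\begin{proof}
By (T1) and (T2), $S$ is as stated and its index in $G/R$ is a power of $2$. The non-trivial elements of a non-cyclic $3$-group cannot all be fixed-point-free on a $5$-chief factor, so $5\nmid|R|$. Suppose that $3$ divides $|R|$. Let $V$ be the highest $3$-factor below $R$ in a chief series of $G$ through $R$. We are in situation $(*)$ with $\ell=3$ and $p=5$, and $K$ is a $2$-group.

We first show that $Q=L\cap K$ is central in $L$. If not, $Q$ acts non-scalarly on some irreducible summand $W$ of $\overline V_L$. Let $\tilde L$ and $\tilde Q$ be the images of $L$ and $Q$ in $\GL(W)$. By Lemma~\ref{HH}(1), every abelian normal $2$-subgroup of $\tilde L$ is centralized by all conjugates of $y$, and so consists of scalars. By P.~Hall's theorem on groups of symplectic type, $\tilde Q$ is then the central product of an extraspecial group and a cyclic group of scalars. The commutator form makes $M=\tilde Q/Z(\tilde Q)$ a symplectic $\F_2S$-module without non-zero totally isotropic submodules. So $M$ is a direct sum of non-trivial self-dual irreducible modules.

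The center of $E=[\tilde Q,y]$ consists of scalars, so $E$ is faithful on every constituent of $W_{E\GEN y}$. Lemma~\ref{HH}(2) gives $|E|=32$ and $\dim[M,y]=4$. By (T3) and the inclusion $\PSL_3(4)<\PSU_4(3)$, we have $S=A_7$, and $M$ is the even weight submodule of $\F_2^7$. Moreover, $y$ is fixed-point-free on only one of the five extensions to $E\GEN y$ of the faithful irreducible $E$-module. Hence $W_{E\GEN y}$ is homogeneous, and $y$ acts on $W$ as a linear combination of elements of $E$. So $\tilde L$ lies in the span of $\tilde Q$. Thus $\tilde Q$ is irreducible and $\dim W=8$.

Let $X\cong\PSL_3(2)$ be a subgroup of $A_7$. It has an irreducible submodule of dimension $3$ in $M$, necessarily totally isotropic. The preimage of this submodule in $\tilde Q$ is abelian, and its eight one-dimensional eigenspaces on $W$ are permuted transitively by $\tilde Q$. So the stabilizer of one of them in the preimage of $X$ in $L$ maps onto $X$. Its derived subgroup also maps onto $X$, and it fixes a non-zero vector of $\overline V$, hence some $0\ne v\in V$. The elements of order $7$ of $C_H(v)$ are inverted in $C_H(v)$. Therefore the image of $C_H(v)$ in $S_7$ contains $X$ and an odd permutation. As $X$ is maximal in $A_7$ and self-normalizing in $S_7$, this image is $S_7$. So an element of order $5$ fixes $v$, a contradiction.

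Hence $L$ is quasisimple with center $Q$, and $[K,L]=1$ by the three subgroups lemma. If $S=A_7$, then $L\cong A_7$ by Lemma~\ref{spin}. A $5$-cycle is conjugate in $A_7$ to all its non-trivial powers, so every constituent of $\overline V_L$ has dimension divisible by $4$. This contradicts (T4).

So $S$ is $\PSL_3(4)$ or $\PSU_4(3)$. Suppose that $z\in Q$ has order $4$. By Lemma~\ref{commute}, each element of $L$ of order $5$ or $7$ is conjugate in $C_H(z)$ to all its non-trivial powers. If $S=\PSU_4(3)$, then $L=\SU_4(3)$ and $C_H(z)$ induces inner-diagonal automorphisms. These preserve eigenvalues, so they cannot invert an element of order $7$, whose eigenvalues are $1,\zeta,\zeta^2,\zeta^4$ with $\zeta^7=1$. If $S=\PSL_3(4)$, then up to conjugacy the image of $C_H(z)$ in $\Out(S)$ lies in the four-group generated by the field and graph automorphisms. The first fixes the two classes of elements of order $7$, and the second fixes the two classes of elements of order $5$. So the image contains the graph-field automorphism, which inverts $z$ by (T2). Both cases are impossible, so $Q$ is elementary abelian.

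Finally, $S$ contains $\F_4^2\rtimes\SL_2(4)$. Let $A$ be the preimage of $\F_4^2$ in $L$. Since $\SL_2(4)$ is transitive on non-zero vectors, all elements of $A\setminus Q$ have the same square $e$. Hence $[a,b]=e$ whenever $a$ and $b$ are independent over $\F_2$ modulo $Q$. Taking $a,b,c$ independent, we get $e=[a,bc]=[a,b][a,c]=1$. So $A$ is abelian. It is normalized but not centralized by an element of order $5$, contrary to Lemma~\ref{HH}(1).
\end{proof}

We check next that $2\sim3$. By (T1) we may assume that $S$ is $A_5$, $A_6$ or $\PSL_3(4)$. Then $(G/R)/S$ is a non-trivial rational group, so it has even order. In $A_5$ and $\PSL_3(4)$ the elements of order $3$ form one class, so their centralizers in $G/R$ have even order. If $S=A_6$, then $G/R$ contains $S_6$, because $\PGL_2(9)$ and $M_{10}$ are not rational.

If $\pi(G)=\{2,3,5\}$, Lemma~\ref{commute} now leaves only the GK-graphs of $S_5$, $S_5\times S_2$ and $S_5\times S_3$. So let $\pi(G)=\{2,3,5,7\}$. If $3\sim5$, then $2,3,5$ are pairwise adjacent, and the set of neighbors of $7$ is $\emptyset$, $\{2\}$, $\{2,3\}$, $\{2,5\}$ or $\{2,3,5\}$. These give the GK-graphs of $S_8$, $S_9$, $S_{10}$, $S_8\times\MM$ and $S_8\times S_5$.

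Suppose that $3\not\sim5$. By Lemma~\ref{fifteen} and (T2), no two odd primes are adjacent. If $2\sim5$, then $\Gamma(G)$ is $\Gamma(S_7)$ or $\Gamma(S_7\times S_2)$. If $2\not\sim5$, a Sylow $5$-normalizer of $G/R$ has order at most $20$. Since $G/R\ne S$, the Frattini argument and (T2) show that $S=\PSL_3(4)$ has index $2$ in $G/R$. By (T3), $R=1$. A Sylow $7$-normalizer of $G$ then has order $42$, so $2\not\sim7$ by rationality. Thus $\Gamma(G)=\Gamma(\PSL_3(4).2_1)$, and Theorem~\ref{A} is proved.

\medskip
\noindent\underline{We turn to the proof of Theorem~\ref{B}.}
By \cite[Theorems~A and~C]{BKMdR}, the eighteen graphs occur. Moreover, any other GK-graph of a non-trivial solvable cut group has vertex set $\{2,3,5,7\}$, and it either lacks the edge $\{5,7\}$ or has all edges except $\{2,5\}$. Lemmas~\ref{thirtyfive} and~\ref{ten} exclude these two possibilities.

For odd $p$, a non-trivial cyclic Sylow $p$-subgroup $P$ of a cut group has order $p$, since its normalizer induces a $p'$-subgroup of index at most $2$ in $\Aut(P)$.

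\begin{lemma}\label{extend}
Let $H$ be cut and let $N\unlhd H$, with $H/N$ cyclic of order divisible by $d\in\{3,4\}$. If $\theta\in\Irr(N)$ is $H$-invariant, then $\Q(\theta)\subseteq\Q(\zeta_d)$.
\end{lemma}

\begin{proof}
Let $\psi$ extend $\theta$ to $H$, and let $\lambda\in\Irr(H/N)$ have order $d$. As $\psi$ vanishes on no coset of $N$, there is $g$ with $\psi(g)\ne0$ and $\lambda(g)=\zeta_d$. The fields $\Q(\psi)$ and $\Q(\psi\lambda)$ contain $\Q(\theta)$ and have degree at most $2$. If $\Q(\theta)\ne\Q$, then both equal $\Q(\theta)$, which therefore contains $\zeta_d$ and equals $\Q(\zeta_d)$.
\end{proof}

\begin{lemma}\label{sylowfive}
Let $H$ be a solvable cut group with a Sylow subgroup $\GEN y$ of order $5$. Let $K=O_{5'}(H)$, and let $x$ be a $2$-element with $y^x=y^2$.
\begin{enumerate}
\item If $\theta\in\Irr(K)$ is $y$-invariant, then $\theta^x\in\{\theta,\bar\theta\}$. If moreover $\theta^x=\theta$, then $\Q(\theta)\subseteq\Q(\zeta_4)$.
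\item If $H$ has no element of order $10$, then it has no element of order $35$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{commute}, $y$ is conjugate to $y^{-1}$, and hence to $y^2$. So $x$ exists. As $O_5(H/K)$ is self-centralizing, $H/K\cong C_5\rtimes C_4$.

(1) Let $\hat\theta$ be the canonical extension of $\theta$ to $N=K\GEN y$, and let $1\ne\mu\in\Irr(N/K)$. The map $(\theta,\mu)\mapsto\hat\theta\mu$ is injective and commutes with conjugation and with Galois automorphisms. In particular, $\chi=(\hat\theta\mu)^H$ is irreducible. Since $5\nmid|K|$, some Galois automorphism fixes $\theta$ and takes $\mu$ to $\mu^x$. It takes $\chi$ to $\chi$ or $\bar\chi$. So $(\theta,\mu^x)$ is $H$-conjugate to $(\theta,\mu)$ or to $(\bar\theta,\mu^{x^2})$, which means that $\theta^x=\theta$ or $\theta^x=\bar\theta$. In the first case, apply Lemma~\ref{extend} to $\hat\theta$.

(2) We have $C_H(y)=\GEN y\times B$, where $B=C_K(y)$ has odd order. The Glauberman correspondence commutes with $x$ and with Galois automorphisms, so the conclusion of (1) holds for all $\beta\in\Irr(B)$. As $|B|$ is odd, only the trivial character has values in $\Q(\zeta_4)$. Hence $\beta^x=\bar\beta$ for all $\beta$, that is, $x$ inverts every class of $B$. So $C_B(x)=1$. Also $x^2$ fixes all classes and acts coprimely, so it centralizes $B$. It follows that $B$ is abelian. An element of order $7$ in $B$ would be conjugate to its square in the abelian group $C_H(y)$, by Lemma~\ref{commute}. So there is none.
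\end{proof}

In the last part of the next proof, an invariant quartic prevents a vector from being doubled. This obstruction, with other quartics, is used for rational groups in \cite[Section~3]{GLX}.

\begin{lemma}\label{thirtyfive}
A solvable cut group of order divisible by $35$ has an element of order $35$.
\end{lemma}

\begin{proof}
Let $G$ be a counterexample of least order and let $V$ be a minimal normal subgroup. Then $35\nmid|G/V|$, so $V$ is a Sylow $\ell$-subgroup, where $\{\ell,p\}=\{5,7\}$. Write $G=V\rtimes H$. The elements of order $p$ are fixed-point-free on $V$. So a Sylow $p$-subgroup $\GEN y$ of $H$ is cyclic, and hence has order $p$. By minimality, $C_H(V)=1$. As $G$ is cut, every $v\in V$ is doubled by an element of $H$. We may take it to be a $2$-element if $\ell=5$, and a $3$-element if $\ell=7$.

The Brauer character $\Phi$ of $V$ is an ordinary character of $H$. It is the sum of the orbit of some $\chi\in\Irr(H)$ under the Galois automorphism $\phi:\zeta\mapsto\zeta^\ell$. The group $K=O_{p'}(H)$ is a $\{2,3\}$-group. Choose $y$-invariant Sylow subgroups $K_2$ and $K_3$ of $K$. By Lemma~\ref{HH}, $y$ centralizes $K_3$. So $E=[K,y]=[K_2,y]$ is a normal $2$-subgroup of $K$, and by the same lemma $E=1$ if $p=7$.

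\smallskip
\emph{Suppose that $p=7$ and $\ell=5$.} Then $C_H(y)=K\times\GEN y$ and $H=\GEN y\rtimes X$, where $X$ is cut and $X/K$ is cyclic of order $3$ or $6$. Let $X_0/K$ be its subgroup of index $3$. We have $\chi=(\theta\times\mu)^H$, with $\theta\in\Irr(K)$ and $1\ne\mu\in\Irr(\GEN y)$.

Let $tK\in X/K$ have order $3$. There is a Galois automorphism of order $3$ which fixes $\theta$ and takes $\mu$ to $\mu^t$. It must fix $\chi$, so $\theta^t=\theta$. Hence $\chi_{X_0}=3\eta$, where $\eta=\theta^{X_0}$ is the induced character.

Next, a Galois automorphism fixing $\theta$ and inverting $\mu$ shows that $\theta\times\bar\mu$ is $H$-conjugate to $\bar\theta\times\bar\mu$ or to $\theta\times\mu$. In the first case $\theta$ is real. In the second case $\theta$ is $X$-invariant, so $\Q(\theta)\subseteq\Q(\zeta_3)$ by Lemma~\ref{extend}, and $\bar\theta=\theta^\phi$. Thus $\bar\eta\in\{\eta,\eta^\phi\}$, and $\Phi_{X_0}/3$ is a real $\phi$-invariant character. Consequently $V_{X_0}\cong U\oplus U\oplus U$, where $U$ is an $\F_5X_0$-module with a non-degenerate invariant bilinear form $b$.

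If an element of $X_0$ doubles $(u_1,u_2,u_3)$, then $b(u_i,u_j)=4b(u_i,u_j)$, so $b(u_i,u_j)=0$ for all $i,j$. Let $d=\dim U$. If $d=1$, only the zero vector satisfies this. If $d\ge2$, the proportion of vectors with $b(u_1,u_2)=b(u_1,u_3)=0$ is at most $5^{-d}+5^{-2}\le2/25$. So $X_0$ doubles fewer than $|V|/7$ vectors. But every $2$-element of $H$ lies in one of the at most seven conjugates of $X_0$, a contradiction.

\smallskip
\emph{Suppose that $p=5$ and $\ell=7$.} All $3$-elements of $H$ lie in $K$, and $2^2\ne1\ne2^4$ in $\F_7$. So every $K$-invariant quadratic or quartic form on $V$ vanishes at every vector. Having degree less than $7$, it is the zero polynomial. As $7\nmid|H|$, the complex module $\mathcal V$ affording $\Phi$ also has no non-zero $K$-invariant form of degree $2$ or $4$.

Let $\theta$ be an irreducible constituent of $\Phi_K$. It is $y$-invariant by Lemma~\ref{HH}(1). By Lemma~\ref{sylowfive}(1), $\bar\theta$ is $\theta^x$ or $\theta^\phi$, so it is also a constituent. A summand of $\mathcal V_K$ affording $\theta+\bar\theta$ would give an invariant quadratic form. Hence $\theta$ is real and has multiplicity one. By Lemma~\ref{sylowfive}(1) again, $\theta$ is $H$-invariant and rational, so $\Phi_K=\theta$. Thus $V_K$ is absolutely irreducible, and $\mathcal V$ has a $K$-invariant symplectic form. Since $y$ cannot be a scalar over $\F_7$, we have $E\ne1$.

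Let $W$ be a homogeneous component of $\mathcal V_E$. As $K=EC_K(y)$, the stabilizer of $W$ in $K$ is $EB$ for some $B\le C_K(y)$. By Lemma~\ref{HH}, $E$ induces on $W$ an extraspecial group $\tilde E$ of order $32$ with $C_{\tilde E}(y)=Z(\tilde E)$. It is of minus type, because $5\nmid|\mathrm O_4^+(2)|$. The centralizer of $y$ in $\Aut(\tilde E)$ embeds in the centralizer of an element of order $5$ in $\Sp_4(2)\cong S_6$, so it has order $5$. Therefore $B$ centralizes $\tilde E$. We can then write $W=W_0\otimes U$, where $E$ acts only on the four-dimensional symplectic module $W_0$, and $B$ acts only on $U$.

Since $W_0$ is self-dual, the symplectic form of $\mathcal V$ is non-degenerate on $W$. So $U$ has a non-zero $B$-invariant quadratic form. Its square gives a non-zero $B$-invariant symmetric $4$-linear form on $U$. On the fourth symmetric power of $W_0$, the two central elements of $\tilde E$ have trace $35$ and the other thirty have trace $3$. Hence the $E$-invariant symmetric $4$-linear forms on $W_0$ make up a space of dimension $(70+90)/32=5$. The tensor product of a non-zero one with the form on $U$ gives a non-zero $EB$-invariant quartic on $W$. The sum of its translates, one on each homogeneous component, is a non-zero $K$-invariant quartic on $\mathcal V$, a contradiction.
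\end{proof}

The treatment of elements of order $4q$ at the end of the last proof is close to \cite[Lemma~4.3]{BKMdR} and \cite[Section~3]{DGR26}.

\begin{lemma}\label{ten}
A solvable cut group with elements of orders $21$ and $35$ has an element of order $10$.
\end{lemma}

\begin{proof}
Let $G$ be a counterexample. Let $PT$ be a Hall $\{2,5\}$-subgroup, with $P$ a Sylow $5$-subgroup and $T$ a Sylow $2$-subgroup. By Lemma~\ref{sylowfive}(2), $P$ is not cyclic. An element of order $5$ is conjugate to its square, so $T$ has an element of order $4$.

By the theorem of Gruenberg and Kegel, $PT$ is Frobenius or $2$-Frobenius. The middle factor of a $2$-Frobenius group is cyclic, of odd order coprime to the orders of the other two factors (see \cite[Section~2]{BKMdR} for both facts). As $P$ is not cyclic, $PT$ must be Frobenius with kernel $P$. So $T$ is cyclic or generalized quaternion, its involution $z$ inverts $P$, and $P$ is abelian. If $\GEN g$ is a cyclic subgroup of $T$ of largest order, then $N_G(\GEN g)$ induces on it the same group as $T$ does, which is contained in $\{\pm1\}$. Since $G$ is cut, $|g|=4$. Thus $T$ is $C_4$ or $Q_8$.

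Let $R=O_{5'}(G)$ and $1\ne y\in P$, and suppose that $z$ inverts $g\in C_R(y)$. By Lemma~\ref{commute}, some $h\in C_G(g)$ inverts $y$. Then $hz$ lies in the odd order group $C_G(y)$ and inverts $g$, so $g=1$. Therefore $z$ centralizes $C_R(y)$. These subgroups generate $R$, because $P$ is abelian and not cyclic. So $z$ centralizes $R$, and hence so does $P=[P,z]$. As $G$ is solvable and $P$ is abelian, $C_G(P)\le RP\unlhd G$. Thus $P\unlhd G$ and $C_G(P)=R\times P$. Since $z$ is central modulo $C_G(P)$, the Frattini argument gives $G=P\rtimes H$ with $H=C_G(z)$. The group $H$ is cut and has an element of order $21$.

Let $O=O_{2'}(H)$. The Fitting subgroup of $H/O$ is a $2$-group containing its centralizer. Either it is $Q_8$, or it is cyclic and $H/O$ is a $2$-group. In both cases $OT\unlhd H$. Let $x\in T$ have order $4$.

Suppose that $T=\GEN x$. If $g\in C_O(x)$ had prime order, then $N_H(\GEN{xg})$ would induce on $\GEN{xg}$ a group of odd order, hence of index at least $4$ in $\Aut(\GEN{xg})$. So $C_O(x)=1$. As $x^2$ is central, $O$ is abelian. But then an element of order $7$ is not conjugate to its square in $H=OT$, contrary to Lemma~\ref{commute}.

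So $T\cong Q_8$. If $T$ does not centralize $C_O(x)$, then the elements of $T\setminus\GEN x$ invert some $g\in C_O(x)$ of prime order. Then $T$ normalizes $\GEN{xg}$, and the group induced by $N_H(\GEN{xg})$ has Sylow $2$-subgroup $\{\pm1\}$. So $xg^{-1}$ is conjugate to neither $xg$ nor $(xg)^{-1}$, which is impossible. Hence $T$ centralizes $C_O(x)$ for each $x\in T$ of order $4$. These subgroups generate $O$, since $T/\GEN z$ is a four-group. It follows that $T\unlhd H$, and $H/T$ is a cut group of odd order with an element of order $21$. This is impossible, because every subgroup of index at most $2$ in $\Aut(C_{21})$ has even order.
\end{proof}

This completes the proof of Theorem~\ref{B}.

\end{document}
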